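\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\gC}{\Gamma}
\newcommand{\gc}{\gamma}
\newcommand{\gl}{\lambda}
\newcommand{\gs}{\sigma}
\newcommand{\tN}{\tilde{N}}
\newcommand{\tgC}{\tilde{\Gamma}}
\newcommand{\tm}{\tilde{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\tfn}{\tilde{\mathfrak{n}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Avr}{\frac{1}{M}\sum_{n=1}^{M}}
\newcommand{\pf}{\noindent Proof: \ }
\newcommand{\epf}{\hfill$\spadesuit$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmr}[thm]{Remark}

\begin{document}

\title{A Short Proof of Ziegler's Ergodic Theorem for a Nil-System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive Ziegler's pointwise limit formula for non conventional averages on a
nilsystem from one elementary fact: almost every conjugate of an ergodic
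translation has a totally irrational logarithm.
\end{abstract}

\section{Introduction}
Furstenberg's proof of Szemer\'edi's theorem \cite{F} led to the study of the
averages
\begin{equation}\label{e:avg}
  \Avr \prod_{j=1}^{r} f_j(T^{jn}x).
\end{equation}
They converge in $L^2$ for every $r$, by the work of Host and Kra \cite{HK} and
of Ziegler \cite{Z2}. Both proofs reduce the question to nilsystems, that is, to
translations on compact quotients of nilpotent Lie groups.

On a nilsystem the averages (\ref{e:avg}) converge pointwise, and the limit can
be written down. For connected groups the formula was found by Lesigne
\cite{Le1} in step $2$, and by Ziegler \cite{Z1} in any step. Bergelson, Host
and Kra \cite{BHK} gave a shorter proof, and Leibman \cite{L3} treated more
general patterns of iterates. The aim of this note is to simplify the proof
further.

\subsection{Statement of Result}
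Throughout, $N$ is a connected, simply connected nilpotent Lie group with lower
central series $N=N^1\supset\dots\supset N^{k+1}=\{e\}$, and $\gC$ is a discrete
cocompact subgroup. Put $\gC^i=\gC\cap N^i$, and write $m_i$ for the invariant
probability measure of the compact space $N^i/\gC^i$. We fix $a\in N$ and let
$T(x\gC)=ax\gC$.

\begin{thm}[Ziegler]\label{main}
Let $T$ be ergodic for $m_1$, and let $f_1,\ldots,f_r\in L^\infty(N/\gC)$. For
almost every $x\in N$,
\begin{equation}\label{e:main}
 \begin{split}
  \lim_{M\to\infty}&\Avr\prod_{j=1}^{r}f_j(a^{jn}x\gC)\\
  &=\int_{N^1/\gC^1}\!\!\cdots\int_{N^k/\gC^k}
    \prod_{j=1}^{r}f_j\Bigl(xy_1^{\binom j1}\cdots y_k^{\binom jk}\gC\Bigr)\,
    dm_k(y_k\gC^k)\cdots dm_1(y_1\gC^1).
 \end{split}
\end{equation}
\end{thm}
The theorem is stated in \cite{Z1} for $r=k+1$, but the value of $r$ will play no
role. The integral is an iterated one, with $y_k$ integrated first; Lemma
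\ref{L:haar} shows that it is well defined.

As in \cite{Z1}, the left side of (\ref{e:main}) is an ordinary ergodic average
for a translation $S_x$ of an auxiliary nilmanifold, and the problem is to show
that $S_x$ is ergodic for almost every $x$. Ziegler does this by a nested
induction over types of commutators. The simplest earlier proof that we know, that
of \cite[Section 5]{BHK} (see also \cite[Chapter 15]{HK2}), is indirect. It
assembles the auxiliary nilmanifolds into a larger one, proves that a
$\Z^2$-action on it is uniquely ergodic, and identifies the limit by
disintegrating Haar measure. The existence of the limit is a separate input there,
supplied by the theorem that ergodic averages converge at every point of a
possibly non ergodic nilsystem \cite{Le2,L2}. (That proof also covers
disconnected groups, which lie outside Theorem \ref{main}.) Both proofs quote the
theorem that Hall--Petresco sequences form a group \cite{L1}.

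We use none of these tools. When the auxiliary group is described by its Lie
algebra, one sees at once that its characters are given by linear functionals on
the Lie algebra of $N$. The ergodicity of $S_x$ then becomes an irrationality
property of the single vector $\log(x^{-1}ax)$, which we check in a few lines
(Lemma \ref{L:key}). The only dynamical results quoted are Birkhoff's theorem and
the classical criterion of Green and Parry for one translation, on which both
earlier proofs also rest.

\subsection{Acknowledgment}
The reduction to $S_x$, the use of the Green--Parry criterion, and the passage
from a set of positive measure to all $x$ by analyticity are taken from
\cite{Z1}, which in turn builds on \cite{Le1}. The approximation of bounded
functions by continuous ones is standard. Altman \cite{A} describes groups like
our $\tN$ by their Lie algebras, and deduces equidistribution along linear
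patterns from a hypothesis that he calls linear irrationality. Condition
(\ref{e:irr}) below is an instance of that hypothesis, and Proposition
\ref{P:erg}, which we prove directly, is in essence a special case of his
qualitative counting lemma. What we have not seen elsewhere is Lemma \ref{L:key}
and the proof of Theorem \ref{main} that it yields. The descent used in that
lemma is the familiar way of finding a fixed vector for a unipotent group.

\section{Proof of Theorem \ref{main}}
Let $\fn$ be the Lie algebra of $N$, and $\fn^i$ its lower central series, so that
$[\fn^i,\fn^j]\subset\fn^{i+j}$. We use the following basic facts
(\cite{Ma}, \cite[Chapters 1 and 5]{CG}). The map $\exp:\fn\to N$ is a
diffeomorphism, which takes $\fn^i$ to $N^i$ and Lebesgue measure to Haar measure.
The group law is given by the finite Baker--Campbell--Hausdorff formula. The
spaces $N^i/\gC^i$ are compact, and $\log\gC$ spans $\fn$. A compact quotient of a
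nilpotent Lie group by a discrete subgroup has exactly one invariant probability
measure.

We write $y^t=\exp(t\log y)$ for $t\in\R$. A \emph{character} is a continuous
homomorphism to $\R/\Z$.

\begin{thm}[Green \cite{AGH}, Parry \cite{P1,P2}]\label{T:GP}
Let $\Lambda$ be a discrete cocompact subgroup of a connected, simply connected
nilpotent Lie group $G$, and let $b\in G$. If no nonzero character of $G$ vanishes
on $\Lambda\cup\{b\}$, then translation by $b$ on $G/\Lambda$ is uniquely ergodic.
\end{thm}

Consider the space of $\fn$-valued polynomials in a real variable $t$
\[
  \tfn=t\,\fn^1\oplus t^2\fn^2\oplus\dots\oplus t^k\fn^k .
\]
It is a nilpotent Lie algebra under the pointwise bracket. By the
Baker--Campbell--Hausdorff formula, the maps $g(t)=\exp P(t)$ with $P\in\tfn$ form
a group $\tN$ under pointwise multiplication, and this is the connected, simply
connected group with Lie algebra $\tfn$. Let $\tgC$ be the subgroup of those
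$g\in\tN$ with $g(\Z)\subset\gC$.

Since the $\fn^i$ decrease, $\binom ti\fn^i\subset\tfn$, and by counting
dimensions
\begin{equation}\label{e:binom}
  \tfn=\tbinom t1\fn^1\oplus\dots\oplus\tbinom tk\fn^k .
\end{equation}
For $y\in N^i$ let $s_i(y)\in\tN$ be the map $t\mapsto y^{\binom ti}$. The first
lemma is the usual formula for integrating along a chain of normal subgroups.

\begin{lma}\label{L:haar}
The subgroup $\tgC$ is discrete and cocompact in $\tN$. If $\tm$ is the invariant
probability measure on $\tN/\tgC$, then for bounded Borel $F$
\[
  \int F\,d\tm=\int_{N^1/\gC^1}\!\!\cdots\int_{N^k/\gC^k}
  F\bigl(s_1(y_1)\cdots s_k(y_k)\tgC\bigr)\,dm_k\cdots dm_1 .
\]
\end{lma}

\pf
For $1\le i\le k+1$ let $H_i$ be the closed normal subgroup of $\tN$ defined by
$g(1)=\dots=g(i-1)=e$, so that $H_1=\tN$, and let $\Lambda_i=H_i\cap\tgC$. Write
$\log g(t)=\sum_l\binom tl Y_l$ as in (\ref{e:binom}). Then $g\in H_i$ if and only
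if $Y_1=\dots=Y_{i-1}=0$. In particular $H_{k+1}$ is trivial. An element of $\tgC$
close to the identity lies in $H_{k+1}$, so $\tgC$ is discrete.

Let $i\le k$. On $H_i$ we have $g(i)=\exp Y_i$. So $g\mapsto g(i)$ is a
homomorphism $H_i\to N^i$ with kernel $H_{i+1}$ and continuous right inverse
$s_i$. As $s_i(\gC^i)\subset\Lambda_i$, for $g,g'\in H_i$ we get
\begin{equation}\label{e:fibre}
  g'(i)\gC^i=g(i)\gC^i\iff g'\in gH_{i+1}\Lambda_i .
\end{equation}
Choose compact sets $K_i$ with $N^i=K_i\gC^i$. By (\ref{e:fibre}),
$H_i=s_i(K_i)H_{i+1}\Lambda_i$, and hence $H_i=s_i(K_i)\cdots s_k(K_k)\Lambda_i$.
Thus each $H_i/\Lambda_i$ is compact. Call its invariant probability measure
$\mu_i$.

For a bounded Borel function $F$ on $H_i/\Lambda_i$ and $g\in H_i$, put
\[
  \bar F(g)=\int F(gh\Lambda_i)\,d\mu_{i+1}(h\Lambda_{i+1}).
\]
This function is right invariant under $H_{i+1}$. It is also right invariant under
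$\Lambda_i$, because conjugation by an element of $\Lambda_i$ preserves $H_{i+1}$
and $\Lambda_{i+1}$, and therefore $\mu_{i+1}$. By (\ref{e:fibre}) it is a
function of $g(i)\gC^i$, and translating $F$ by $u\in H_i$ translates this
function by $u(i)$. The uniqueness of $\mu_i$ now gives
\[
  \int F\,d\mu_i=\int_{N^i/\gC^i}\bar F(s_i(y))\,dm_i(y\gC^i).
\]
Apply this for $i=1,\ldots,k$ in turn.
\epf

For $x\in N$ define $b_x\in\tN$ by $b_x(t)=(x^{-1}ax)^t$, and let $S_x$ be
translation by $b_x$ on $\tN/\tgC$. Take the $f_j$ to be Borel with $|f_j|\le1$,
and set
\[
  F_x(g\tgC)=\prod_{j=1}^r f_j\bigl(xg(j)\gC\bigr).
\]
Then $F_x(S_x^n\tgC)=\prod_j f_j(a^{jn}x\gC)$. In view of Lemma \ref{L:haar},
formula (\ref{e:main}) says that
\begin{equation}\label{e:red}
  \Avr F_x(S_x^n\tgC)\longrightarrow\int F_x\,d\tm .
\end{equation}
We show in Section \ref{s:erg} that $S_x$ is uniquely ergodic for almost every
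$x$. This gives (\ref{e:red}) when the $f_j$ are continuous.

In general, choose continuous $\phi_j$ with $|\phi_j|\le1$ and
$\|f_j-\phi_j\|_1<\epsilon$, and replace each $f_j$ by $\phi_j$. The homomorphism
$g\mapsto g(j)$ maps $\tN$ onto $N$, so $g\tgC\mapsto xg(j)\gC$ carries $\tm$ to
$m_1$. Hence the right side of (\ref{e:red}) changes by at most $r\epsilon$. The
left side changes by at most
\[
  \sum_{j=1}^r\frac1M\sum_{n=1}^{jM}|f_j-\phi_j|(a^nx\gC),
\]
and by Birkhoff's theorem this tends to $\sum_j j\|f_j-\phi_j\|_1\le r^2\epsilon$
for almost every $x$. Letting $\epsilon\to0$ along a sequence, we obtain
(\ref{e:red}) almost everywhere.

\subsection{Ergodicity of $S_x$}\label{s:erg}
Call a linear functional $\gl:\fn\to\R$ \emph{integral} if
$\gl(\log\gC)\subset\Z$. We consider the following condition on $x\in N$:
\begin{equation}\label{e:irr}
  \gl\bigl(\log(x^{-1}ax)\bigr)\notin\Z
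  \quad\text{for every integral }\gl\ne0 .
\end{equation}

\begin{pro}\label{P:erg}
If $x$ satisfies (\ref{e:irr}), then $S_x$ is uniquely ergodic.
\end{pro}

\pf
Let $\gs$ be a nonzero character of $\tN$ vanishing on $\tgC$. Then
$\gs(\exp P)=\ell(P)\bmod1$, where $\ell\neq0$ is a linear functional on $\tfn$
that vanishes on brackets. For $i\ge2$ we have
$t^i\fn^i=[t\,\fn,\,t^{i-1}\fn^{i-1}]$, so $\ell$ vanishes on $t^i\fn^i$. Hence
the functional $\gl(X)=\ell(tX)$ on $\fn$ is nonzero. For every $y\in N$,
\[
  \gs(t\mapsto y^t)=\gl(\log y)\bmod 1 .
\]
Taking $y\in\gC$ shows that $\gl$ is integral. Taking $y=x^{-1}ax$ then shows that
$\gs(b_x)\ne0$. So Theorem \ref{T:GP} applies.
\epf

\begin{lma}\label{L:key}
If $T$ is ergodic, then almost every $x\in N$ satisfies (\ref{e:irr}).
\end{lma}

\pf
Since $\log\gC$ spans $\fn$, there are only countably many integral $\gl$. For
each of them, $\gl(\log(x^{-1}ax))$ is a polynomial in $\log x$. If it is an
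integer on a set of positive measure, it is therefore a constant integer. So it is
enough to prove that the additive group
\[
  B=\{\gl\in\fn^*:\ \gl(\log y)\in\Z\ \text{ for all }y\in\gC\cup C\}
\]
is zero, where $C$ is the conjugacy class of $a$ in $N$.

The set $\gC\cup C$ is invariant under conjugation by $\gC$. Hence, for $\gl\in B$
and $\gc=\exp Y\in\gC$, the group $B$ also contains the functional
\[
  \gl_\gc(X)=\gl(\mathrm{Ad}_\gc X)-\gl(X)
  =\gl\bigl([Y,X]+\tfrac12[Y,[Y,X]]+\cdots\bigr).
\]
Suppose that $B\ne0$. Choose a nonzero $\gl\in B$ that vanishes on $\fn^{j+1}$,
with $j\ge1$ as small as possible.

Assume first that $j\ge2$. Each $\gl_\gc$ vanishes on $\fn^j$, and so is zero by
the minimality of $j$. For $X\in\fn^{j-1}$ the equation $\gl_\gc(X)=0$ reads
$\gl([Y,X])=0$. The vectors $Y\in\log\gC$ span $\fn$, so $\gl$ vanishes on
$\fn^j$, contrary to minimality.

Thus $j=1$, and $\gl$ vanishes on $[\fn,\fn]$. Then $y\mapsto\gl(\log y)\bmod1$ is
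a nonzero character of $N$ that vanishes on $\gC$ and at $a$. It defines a non
constant continuous $T$-invariant function on $N/\gC$, which is impossible as $T$
is ergodic.
\epf

Proposition \ref{P:erg} and Lemma \ref{L:key} complete the proof of Theorem
\ref{main}.

\begin{rmr}
The proof also locates the exceptional points. For continuous $f_j$, formula
(\ref{e:main}) holds at every $x$ satisfying (\ref{e:irr}). The other $x$ form, in
exponential coordinates, a countable union of proper algebraic subsets of $N$.
\end{rmr}

\end{document}
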